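\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Frankl's conjecture on antichains of even diameter holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl conjectured that an antichain in $2^{[n]}$ of diameter at most $d<n$ has at most $\binom{n}{\lfloor d/2\rfloor}$ members. We prove this up to a factor $1+o(1)$, uniformly over all even $d<n$. We obtain the exact bound when the antichain has no very small or very large members.
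\end{abstract}

\maketitle

\section{Introduction}

Sperner's theorem determines the largest antichain in the Boolean lattice, and Kleitman's theorem determines the largest family of a given diameter. The two conditions are hard to use together, because the compressions that preserve the diameter destroy antichains. Frankl conjectured that a single layer is still optimal when both are imposed, and proved this when the diameter $d$ is $O(\sqrt n)$.

Here we treat the whole range $d<n$. For even $d$ we show that the conjectured bound $\binom{n}{d/2}$ is correct up to a factor $1+O(n^{-1/6}\log n)$, with an absolute implied constant. For odd $d$ this gives the conjecture asymptotically when $n-d=o(n)$, and up to a factor $2+o(1)$ in general. We do not prove the exact conjecture in full. The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:basics} collects our tools and, as an example, settles the case of even $d$ with $n-d\le\sqrt{n+2}$.
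\item Section~\ref{sec:results} contains the main results.
\begin{itemize}
\item In~\ref{subsec:statements} we recall the conjecture and earlier work, and state our theorems.
\item In~\ref{subsec:exact} we use rational interpolation to prove the exact bound for antichains without very small or very large sets.
\item In~\ref{subsec:far} we deduce the asymptotic bound when $n-d\ge 50\sqrt{n\log n}$.
\item In~\ref{subsec:near} we cover the remaining diameters by proving an isoperimetric inequality for pairs of antichains.
\end{itemize}
\end{itemize}

\section{Basics and a first example}\label{sec:basics}

A family is an \emph{antichain} if none of its members contains another. The \emph{distance} between two sets is $|A\sd B|$. For non-empty families we write $\diam(\A,\B)=\max\{|A\sd B|:A\in\A,\ B\in\B\}$ and $\diam(\F)=\diam(\F,\F)$. Logarithms are natural, $x_+=\max\{x,0\}$, and $\binom kj=0$ unless $0\le j\le k$.

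\subsection{Binomial coefficients}

Let $S_k:\mathbb R\to\mathbb R$ be the function that equals $\binom kj$ at each integer $j$ and is linear between consecutive integers. It is non-decreasing on $(-\infty,\lceil k/2\rceil]$, strictly increasing on $[-1,\lfloor k/2\rfloor]$, and satisfies
\begin{equation}\label{eq:pascal}
S_k(r)=S_{k-1}(r)+S_{k-1}(r-1).
\end{equation}
Its slope on $[j-1,j]$ is
\[
\Delta_k(j)=\binom kj-\binom k{j-1}=\frac{k+1-2j}{k+1}\binom{k+1}{j}.
\]
Hence for $1\le j\le (k+1)/2$ we have
\begin{equation}\label{eq:ratio}
\frac{\Delta_k(j)}{\Delta_k(j-1)}=\frac{k+2-j}{j}\cdot\frac{k+1-2j}{k+3-2j}.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $1\le i,j\le (k+1)/2$. Then $\Delta_k(i)\Delta_k(j)-\Delta_k(i-1)\Delta_k(j-1)$ has the same sign as $(k+2-2i)(k+2-2j)-(k+2)$.
\end{lemma}
\begin{proof}
Put $L=k+2$, $x=L-2i$ and $y=L-2j$. By~\eqref{eq:ratio} the sign in question is that of
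\[
(L+x)(L+y)(x-1)(y-1)-(L-x)(L-y)(x+1)(y+1)=2(x+y)(L-1)(xy-L).\qedhere
\]
\end{proof}

\subsection{Example: diameters very close to $n$}

Near $n/2$ the function $S_n$ is concave. In this range the cycle method, used as in Katona's proof~\cite{katona} of Milner's theorem, gives the exact answer.

\begin{proposition}\label{prop:circle}
Let $n>2s$ and $(n-2s)^2\le n+2$. Every antichain $\F\subset2^{[n]}$ with $\diam(\F)\le2s$ has at most $\binom ns$ members.
\end{proposition}
\begin{proof}
Put $t=n-2s$, and note that the hypothesis implies $t/2\le s+1$. We first show that
\begin{equation}\label{eq:concave}
\binom n{s+h}+\binom n{s-h}\le 2\binom ns\qquad\text{for }1\le h\le t/2.
\end{equation}
Consider the ratios $\Delta_n(s+i)/\Delta_n(s+1-i)$ for $1\le i\le h$. By Lemma~\ref{lem:sign} the first is at most $1$, as $t^2\le n+2$. By the same lemma they are non-increasing, as $(t-2i)(t+2i)\le n+2$. Summing $\Delta_n(s+i)\le\Delta_n(s+1-i)$ gives~\eqref{eq:concave}.

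We may assume that $\varnothing,[n]\notin\F$. Fix a cyclic order of $[n]$. At most one interval belonging to $\F$ starts at each position. Give the position weight $\binom nk$ if this interval has length $k$, and weight $0$ if there is none. Call the position \emph{heavy} if $\min\{k,n-k\}=s+h$ with $h\ge1$, and in this case let its \emph{partner} be the position just after the interval. Distinct heavy positions have distinct partners, since $\F$ is an antichain.

An interval of length $k'$ starting at the partner is at distance $n-|n-k-k'|$ from the first interval. If it lies in $\F$, then $|n-k-k'|\ge t$, and so $\min\{k',n-k'\}\le s-h$. Thus a partner is never heavy, and by~\eqref{eq:concave} the total weight is at most $n\binom ns$. For a uniformly random cyclic order the expected total weight is $n|\F|$.
\end{proof}

Inequality~\eqref{eq:concave} fails as soon as $(n-2s)^2>n+2$, so smaller diameters need other tools.

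\subsection{Fibres}

For $I\subset[n]$, the \emph{fibres of $\A$ over $I$} are the families $\{A\setminus I:A\in\A,\ A\cap I=\sigma\}$, where the \emph{pattern} $\sigma$ ranges over the subsets of $I$. Fibres of antichains are antichains. We write $\A(z,z')$ for the fibre over $\{z,z'\}$ with pattern $\{z\}$.

\begin{lemma}\label{lem:lym}
Let $\A\subset2^{[n]}$ be an antichain and let $1\le a\le n/2$. For a uniformly random ordered pair $(z,z')$ of distinct elements of $[n]$,
\[
\frac{\E|\A(z,z')|-\binom{n-2}{a-2}}{\Delta_{n-2}(a-1)}\ge\frac{|\A|-\binom n{a-1}}{\Delta_n(a)}.
\]
\end{lemma}
\begin{proof}
The numbers $\theta_j=\Delta_{n-2}(j-1)/\Delta_n(j)=\frac{j(n+1-j)}{n(n-1)}$ increase for $0\le j\le n/2$. Put $\psi(k)=\binom{n-2}{k-1}-\theta_a\binom nk$. Then $\psi(k)-\psi(k-1)=(\theta_k-\theta_a)\Delta_n(k)$ for $0\le k\le n/2$, and $\psi(k)=\psi(n-k)$. So the minimum of $\psi$ is $\psi(a-1)$, which is at most $\psi(-1)=0$. The LYM inequality $\sum_{A\in\A}\binom n{|A|}^{-1}\le1$ (see~\cite{lubell}) now gives
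\[
\E|\A(z,z')|=\sum_{A\in\A}\frac{\binom{n-2}{|A|-1}}{\binom n{|A|}}=\theta_a|\A|+\sum_{A\in\A}\frac{\psi(|A|)}{\binom n{|A|}}\ge\theta_a|\A|+\psi(a-1).
\]
This rearranges to the claim.
\end{proof}

\subsection{The up and down operators}\label{subsec:updown}

Regard the subsets of $[n]$ as an orthonormal basis of a real vector space, and let $V_k$ be the span of the $k$-sets. Define linear operators by
\[
UA=\sum_{x\notin A}(A\cup\{x\}),\qquad DA=\sum_{x\in A}(A\setminus\{x\}),\qquad JA=[n]\setminus A.
\]
By a theorem of Gottlieb~\cite{gottlieb}, $U^{\ell-k}$ is injective on $V_k$ whenever $k\le\ell\le n-k$. The next lemma is a form of the familiar algebraic proof of Sperner's theorem (compare~\cite{stanley}).

\begin{lemma}\label{lem:push}
If all members of an antichain $\A\subset2^{[n]}$ have size at most $\min\{\ell,n-\ell\}$, then the vectors $U^{\ell-|A|}A$, for $A\in\A$, are linearly independent.
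\end{lemma}
\begin{proof}
Suppose that $\sum_{i\le k}U^{\ell-i}f_i=0$, where each $f_i\in V_i$ is supported on $\A$ and $f_k\ne0$. Cancelling $U^{\ell-k}$ gives $f_k=-\sum_{i<k}U^{k-i}f_i$. The right-hand side is supported on proper supersets of members of $\A$, a contradiction.
\end{proof}

Let $m=\lfloor n/2\rfloor$. Define the linear map $Z$ into $V_m$ by $ZA=U^{m-|A|}A$ if $|A|\le m$, and $ZA=D^{|A|-m}A$ otherwise. On $V_m$ put $C=DU$, and let $K$ send an $m$-set to the sum of the $m$-sets disjoint from it. For even $n$ we have $K=J$. For odd $n$ we have $K=JU=DJ$, and so $K^2=C$.

We use the following standard facts about the Johnson scheme (see~\cite{godsil}). There is an orthogonal decomposition $V_m=E_0\oplus\dots\oplus E_m$ with $\dim E_j=\Delta_n(j)$. On $E_j$ the operators $C$ and $K$ act as the scalars
\[
c_j=(m+1-j)(n-m-j)\qquad\text{and}\qquad\kappa_j=(-1)^j\binom{n-m-j}{m-j}
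\]
respectively. The $c_j$ are distinct. Finally, $ZV_k\subset E_0\oplus\dots\oplus E_{\min\{k,n-k\}}$.

\subsection{Two isoperimetric inequalities}

Write $\binom n{\le a}=\sum_{i\le a}\binom ni$. Harper's theorem~\cite{harper} implies that if $|\A|\ge\binom n{\le a}$ with $a\geq 0$, then at least $\binom n{\le a+k}$ sets lie within distance $k$ of $\A$. For $k=n-a-b$ this is more than $2^n-\binom n{\le b}$ sets. Comparing with the complements of the members of a second family gives the following.

\begin{lemma}\label{lem:harper}
Let $a,b\ge0$ and $a+b\le n$. If $\A,\B\subset2^{[n]}$ satisfy $|\A|\ge\binom n{\le a}$ and $|\B|\ge\binom n{\le b}$, then $\diam(\A,\B)\ge a+b$.
\end{lemma}

The second inequality is proved by Marton's coupling method~\cite{marton}. Let $H(p)=-p\log p-(1-p)\log(1-p)$.

\begin{lemma}\label{lem:entropy}
Let $\A,\B\subset2^{[n]}$ be non-empty, with $\diam(\A,\B)\le2s\le n$. If $|B|-|A|\ge g\ge0$ for all $A\in\A$ and $B\in\B$, then
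\[
|\A||\B|\le(n+1)^2\binom ns^2e^{-g^2/n}.
\]
\end{lemma}
\begin{proof}
Generate uniformly random $A\in\A$ and $B\in\B$ one coordinate at a time. Let $p_i$ be the probability that $i\in A$ given $A\cap[i-1]$, and define $q_i$ likewise for $B$. Couple the $i$-th coordinates so that they differ with the largest possible conditional probability, which is $\delta_i=1-|p_i+q_i-1|$. Then $\sum_i\E\delta_i\le2s$ and $\sum_i\E(q_i-p_i)\ge g$. Since $H''\le-4$ and $H(p)=H(1-p)$,
\[
H(p_i)+H(q_i)\le2H\Big(\frac{p_i+q_i}2\Big)-(q_i-p_i)^2=2H(\delta_i/2)-(q_i-p_i)^2.
\]
The chain rule for entropy and Jensen's inequality give $\log(|\A||\B|)\le2nH(s/n)-g^2/n$. To finish, use the standard bound $e^{nH(s/n)}\le(n+1)\binom ns$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Frankl's conjecture}\label{subsec:statements}

Kleitman~\cite{kleitman} proved that a family of diameter at most $2s<n$ has at most $\binom n{\le s}$ members. For antichains Frankl proposed the following.

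\begin{conjecture}[Frankl~\cite{frankl}]\label{conj:frankl}
If $n>d$ and $\F\subset2^{[n]}$ is an antichain with $\diam(\F)\le d$, then $|\F|\le\binom n{\lfloor d/2\rfloor}$.
\end{conjecture}

The layer $\binom{[n]}{\lfloor d/2\rfloor}$ attains this bound. The same question was asked by \v{S}ileikis~\cite[Section 11.2]{iml}, as a strengthening of Milner's theorem~\cite{milner} on intersecting antichains. Frankl~\cite{frankl} proved the conjecture for $n\ge6(\lfloor d/2\rfloor+1)^2$. Wagner~\cite{wagner}, whose paper was our starting point, confirmed it by integer programming for $(n,d)=(10,3),(8,5),(8,7)$ and refuted its analogue for families without long chains.

The closest recent result is due to Ge, Xu and Zhao~\cite{gxz}. They obtain the bound $\binom ns$ for all $n\ge2s-1$ when $1\le|A\setminus B|\le s$ for every ordered pair of distinct members, which is a stronger assumption than being an antichain of diameter at most $2s$. When only the smaller of the two differences is at most $s$, Nagy and Patk\'os~\cite{nagy} and Xu and Yip~\cite{xuyip} give bounds that are sums of binomial coefficients. For $n-d$ near $\sqrt{n\log n}$ these bounds, like those of Kleitman and Sperner, exceed the conjectured value by a factor of order at least $\sqrt{n/\log n}$.

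\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds. If $n\ge2$, $n>2s$ and $\F\subset2^{[n]}$ is an antichain with $\diam(\F)\le2s$, then
\[
|\F|\le\big(1+c\,n^{-1/6}\log n\big)\binom ns.
\]
\end{theorem}

\begin{corollary}\label{cor:odd}
If $n>2s+1$ and $\F\subset2^{[n]}$ is an antichain with $\diam(\F)\le2s+1$, then
\[
|\F|\le\big(1+c\,n^{-1/6}\log n\big)\min\Big\{2,\frac{n-s}{s+1}\Big\}\binom ns.
\]
\end{corollary}
\begin{proof}
The members of even size form an antichain of diameter at most $2s$, and so do those of odd size. This gives the first bound. For the second, apply Theorem~\ref{thm:main} with $s+1$ in place of $s$, or Sperner's theorem if $n=2s+2$.
\end{proof}

Under a restriction on the sizes of the members there is no error term.

\begin{theorem}\label{thm:exact}
Let $n>2s$, and let $\F\subset2^{[n]}$ be an antichain with $\diam(\F)\le2s$. If $s\le|A|\le2\lfloor n/2\rfloor-s$ for all $A\in\F$, then $|\F|\le\binom ns$.
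\end{theorem}

A family as in~\cite{gxz} can be moved into the layers $s,\dots,n-s$ without changing its size or losing its difference condition~\cite{xuyip}. For even $n$, Theorem~\ref{thm:exact} therefore contains the upper bound of Ge, Xu and Zhao. This operation can increase the diameter of a general antichain, which is why the restriction on sizes appears.

\subsection{Antichains without very small or very large sets}\label{subsec:exact}

We will map the span of $\F$ into the middle layer in two ways. The first map keeps each set close to itself and the second keeps it close to its complement, so the two images are orthogonal. On each $E_j$ with $j>s$ the two maps will be positive multiples of each other. To arrange this with polynomials of low degree we use rational interpolation. The link with orthogonal polynomials in the next lemma is classical (see~\cite{gonchar}).

\begin{lemma}\label{lem:interp}
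Let $x_1,\dots,x_\rho$ be distinct reals. There is a non-zero polynomial $\Phi$ in $v=(v_1,\dots,v_\rho)$ with the following property. For all $\varepsilon\in\{0,1\}$ and $\varepsilon\le h\le\rho$ there is a monic polynomial $p_{h,\varepsilon}$ of degree $\lfloor(h-\varepsilon)/2\rfloor$, whose coefficients are rational functions of $v$ defined whenever $\Phi(v)\ne0$, such that:
\begin{enumerate}
\item[(i)] If $\Phi(v)\ne0$, there is a polynomial $q_{h,\varepsilon}$ of degree at most $(h-1+\varepsilon)/2$ with
\[
q_{h,\varepsilon}(x_j)=v_j\,x_j^\varepsilon\,p_{h,\varepsilon}(x_j)\qquad\text{for }1\le j\le h.
\]
Here $q_{0,0}=0$.
\item[(ii)] For every $\Lambda$ there is a real $v$ with $\Phi(v)\ne0$ at which all roots of all the $p_{h,\varepsilon}$ are real and at least $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $h$ and $\varepsilon$. Put $a=\lfloor(h-\varepsilon)/2\rfloor$ and $\omega(x)=\prod_{j\le h}(x-x_j)$. Define a linear functional on polynomials by
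\[
L(g)=\sum_{j=1}^h\frac{v_j\,x_j^\varepsilon\,g(x_j)}{\omega'(x_j)}.
\]
Let $\Phi$ be the product, over all pairs $(h,\varepsilon)$, of the determinants $\det(L(x^{i+l}))_{0\le i,l<a}$, where an empty determinant is $1$. If $\Phi(v)\ne0$, there is a unique monic polynomial $p=p_{h,\varepsilon}$ of degree $a$ with $L(x^ip)=0$ for $0\le i<a$. Its coefficients are rational in $v$.

For (i), let $q$ be the polynomial of degree less than $h$ taking the required values. Suppose that $q$ has degree exactly $h-1-i$ with $0\le i<a$. By Lagrange's formula its leading coefficient is $\sum_jx_j^iq(x_j)/\omega'(x_j)=L(x^ip)=0$, which is absurd. Hence $\deg q\le h-1-a\le(h-1+\varepsilon)/2$.

For (ii), we may assume that $\Lambda$ is positive and exceeds every $x_j$. Put $y_l=\Lambda+l$ for $0\le l\le\rho$, and take $v_j=\sum_l(y_l-x_j)^{-1}$. If $\deg g\le2a-1$, then $x^\varepsilon g$ has degree less than $h$, and partial fractions give
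\[
L(g)=\sum_{l=0}^\rho\frac{y_l^\varepsilon}{\omega(y_l)}\,g(y_l).
\]
The weights are positive and there are more than $a$ points. So each of the matrices above is positive definite, and $p$ is the orthogonal polynomial of degree $a$ for these weights. Its roots therefore lie in $[y_0,y_\rho]$. This also shows that $\Phi$ is not the zero polynomial.
\end{proof}

We state the main step without mentioning antichains, since in Section~\ref{subsec:far} we apply it to a family that need not be one.

\begin{proposition}\label{prop:algebra}
Let $n>2s$ and $m=\lfloor n/2\rfloor$. Suppose that $\G\subset2^{[n]}$ has diameter at most $2s$, that $s\le|A|\le2m-s$ for all $A\in\G$, and that the vectors $ZA$, for $A\in\G$, are linearly independent. Then $|\G|\le\binom ns$.
\end{proposition}
\begin{proof}
Put $\rho=m-s$. The case $\rho=0$ is trivial, so let $\rho\ge1$, and apply Lemma~\ref{lem:interp} with $x_j=c_{s+j}$. For $A\in\G$ let $h=\min\{|A|,n-|A|\}-s$. Let $\varepsilon=1$ if $n$ is odd and $|A|>m$, and $\varepsilon=0$ otherwise. The restriction on sizes gives $\varepsilon\le h\le\rho$, and we have $\big||A|-m\big|=\rho-h+\varepsilon$. For $v$ with $\Phi(v)\ne0$, define linear maps $P,Q$ from the span $W$ of $\G$ to $V_m$ by
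\[
PA=p_{h,\varepsilon}(C)ZA,\qquad QA=KC^{-\varepsilon}q_{h,\varepsilon}(C)ZA.
\]
The second makes sense because $C$ is invertible when $n$ is odd.

\smallskip\noindent\emph{Step 1: the images of $P$ and $Q$ are orthogonal.}
The operator $C$ moves a set by distance at most $2$. So $PA$ is supported within distance $(\rho-h+\varepsilon)+(h-\varepsilon)=\rho$ of $A$.

If $\varepsilon=0$, then $q_{h,0}(C)ZA$ is supported within distance $(\rho-h)+(h-1)=\rho-1$ of $A$. Hence $QA$ is supported within distance $\rho-1$ of $JA$ for even $n$, and within distance $\rho$ of $JA$ for odd $n$. If $\varepsilon=1$, then $KC^{-1}=K^{-1}$, and $K^{-1}D=J$ on $V_{m+1}$. So $QA=q_{h,1}(C)JD^{|A|-m-1}A$, which is supported within distance $(\rho-h)+h=\rho$ of $JA$.

In every case $QA$ is supported within distance $n-2s-1-\rho$ of $JA$. For $A,B\in\G$ the distance from $A$ to $JB$ is at least $n-2s$. Thus $PA$ and $QB$ have disjoint supports.

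\smallskip\noindent\emph{Step 2: the choice of $v$.}
Take $v$ as in Lemma~\ref{lem:interp}(ii). As $\Lambda\to\infty$, each operator $p_{h,\varepsilon}(C)/p_{h,\varepsilon}(0)$ tends to the identity. The vectors $ZA$ are independent, so for large $\Lambda$ the vectors $PA$ are independent too. Consequently some $|\G|\times|\G|$ minor of $P$ is a non-zero rational function of $v$. A non-zero polynomial cannot vanish on an open orthant. We may therefore fix $v$ with $\Phi(v)\ne0$ such that $P$ is injective and $\kappa_{s+j}v_j>0$ for all $1\le j\le\rho$.

\smallskip\noindent\emph{Step 3: counting dimensions.}
Let $\Pi_j$ be the orthogonal projection onto $E_{s+j}$, where $1\le j\le\rho$. For every $A\in\G$ we have
\[
\Pi_jQA=\kappa_{s+j}v_j\,\Pi_jPA.
\]
Indeed, for $j\le h$ this is Lemma~\ref{lem:interp}(i), and for $j>h$ both sides vanish because $\Pi_jZA=0$. Suppose that $f\in W$ and that $Pf$ is orthogonal to $E_0\oplus\dots\oplus E_s$. By Step 1,
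\[
0=\langle Pf,Qf\rangle=\sum_{j=1}^\rho\kappa_{s+j}v_j\|\Pi_jPf\|^2.
\]
So $Pf=0$, and hence $f=0$. It follows that $|\G|=\dim W\le\sum_{j\le s}\dim E_j=\binom ns$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:push}, the vectors $ZA$ with $A\in\F$ and $|A|\le m$ are independent. So are those with $|A|>m$, by the same lemma applied to the complements with $\ell=n-m$. Since $\F$ is an antichain, vectors from the two groups have disjoint supports. Hence Proposition~\ref{prop:algebra} applies.
\end{proof}

\subsection{Diameters far from $n$}\label{subsec:far}

Translating a family by a random set preserves its diameter and moves its members towards the middle layer. The translate need not be an antichain, but enough of the antichain property survives for Proposition~\ref{prop:algebra}.

\begin{proposition}\label{prop:far}
Let $n$ be sufficiently large and $n-2s\ge50\sqrt{n\log n}$. Every antichain $\F\subset2^{[n]}$ with $\diam(\F)\le2s$ satisfies $|\F|\le(1+4/n)\binom ns$.
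\end{proposition}
\begin{proof}
Put $t=n-2s$, $M=\binom ns$, $m=\lfloor n/2\rfloor$ and $g=t/20$. Suppose first that at most $M/n$ members have size at most $s$, and at most $M/n$ have size at least $n-s$. Then Theorem~\ref{thm:exact} applies to the remaining members, and we are done. Taking complements if necessary, we may thus assume that more than $M/n$ members have size at most $s$.

By Lemma~\ref{lem:entropy}, the number of members of size at least $s+g$ is at most $n(n+1)^2Me^{-g^2/n}\le M/n$. For $k\le s$ we have $\binom n{k-1}\le(1-t/n)\binom nk$, so the number of sets of size at most $s-g$ is at most $nMe^{-tg/n}\le M/n$. It remains to bound the family $\F'$ of members $A$ with $\big||A|-s\big|<g$.

Let $X$ contain each element of $[n]$ independently with probability $1/4$. For $A\in\F'$ the mean of $|A\sd X|$ is $|A|/2+n/4$, which is within $t/40$ of $s+t/4$. By Hoeffding's inequality, $|A\sd X|$ is within $t/5$ of its mean with probability at least $1-2e^{-2t^2/(25n)}\ge1-1/n$. In that event $s\le|A\sd X|\le m$. So we can fix $X$ such that
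\[
\G=\{A\sd X:A\in\F',\ s\le|A\sd X|\le m\}
\]
has at least $(1-1/n)|\F'|$ members. Clearly $\diam(\G)\le2s$.

We claim that $Z$ is injective on the span of $\G$. Suppose that $Zf=0$, where $f\ne0$ is supported on $\G$. Let $\sigma$ be minimal under inclusion among the traces on $X$ of the sets in the support of $f$. Put $Y=[n]\setminus X$ and $\ell=m-|\sigma|$. By minimality, only sets with trace $\sigma$ contribute to the coefficient in $Zf$ of an $m$-set with trace $\sigma$. These coefficients thus give a non-trivial linear relation, on the ground set $Y$, among vectors $U^{\ell-|A\setminus X|}(A\setminus X)$ with $A\sd X\in\G$ and $X\setminus A=\sigma$.

The sets $A\setminus X$ in this relation lie in one fibre of $\F$, so they form an antichain. They have size at most $\ell$, because $|A\sd X|\le m$. They also have size at most $|Y|-\ell=n-m-|A\cap X|$, because $|A|\le n-m$. This contradicts Lemma~\ref{lem:push} and proves the claim.

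Proposition~\ref{prop:algebra} now gives $|\G|\le M$. Hence $|\F|\le M/(1-1/n)+2M/n\le(1+4/n)M$.
\end{proof}

\subsection{Diameters close to $n$}\label{subsec:near}

When $n-2s$ has order $\sqrt n$, the fluctuations of a random translation are as large as its drift, and we need a different argument. Write $S_n^{-1}$ for the inverse of $S_n$ on $[-1,\lfloor n/2\rfloor]$. We think of $S_n^{-1}(|\A|)$ as the radius of an antichain $\A$, and show that two antichains contain sets whose distance is nearly the sum of their radii. This is an analogue of Lemma~\ref{lem:harper} with layers in place of balls.

Let $N$ be sufficiently large, and put
\[
\tau=50\sqrt{N\log N},\qquad n_0=\lceil N^{2/3}\rceil,\qquad w=\big\lceil3\sqrt{n_0\log N}\big\rceil,\qquad\varphi=2w+2.
\]
Both $\tau$ and $w$ are $o(n_0)$. Let $\lambda_{n_0}=\lambda_{n_0+1}=1$, and let $\lambda_n=(1+90\tau/n^2)\lambda_{n-1}$ for $n\ge n_0+2$.

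\begin{proposition}\label{prop:near}
Let $n_0\le n\le N$ and let $d\ge n-\tau$ be an integer. If $\A,\B\subset2^{[n]}$ are non-empty antichains with $\diam(\A,\B)\le d-\varphi$, then
\[
S_n^{-1}(|\A|/\lambda_n)+S_n^{-1}(|\B|/\lambda_n)\le d.
\]
\end{proposition}
\begin{proof}
We use induction on $n$. Suppose that the conclusion fails. Then there are non-integers $R,R'<\lfloor n/2\rfloor$ with
\[
R+R'=d,\qquad|\A|>\lambda_nS_n(R),\qquad|\B|>\lambda_nS_n(R').
\]
Write $R=a-1+\alpha$ and $R'=b-1+\beta$, where $a,b$ are integers and $0<\alpha,\beta<1$. Then $\alpha+\beta=1$, $a+b=d+1$ and $n/2-\tau\le a,b\le n/2$. Put $t=n+1-2a$ and $t'=n+1-2b$, so that $t+t'=2(n-d)\le2\tau$. By symmetry we may assume that $t\le t'$.

\smallskip\noindent\emph{The base cases.}
Let $n\in\{n_0,n_0+1\}$. For $i\ge0$ and $k\le n/2-i$ we have $\binom n{k-1}\le e^{-2i/n}\binom nk$. Therefore
\[
\binom n{\le a-1-w}\le ne^{-w(w-1)/n}\binom n{a-1}\le|\A|,
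\]
and similarly for $\B$. Lemma~\ref{lem:harper} gives $\diam(\A,\B)\ge a+b-2-2w>d-\varphi$, a contradiction.

\smallskip
From now on let $n\ge n_0+2$, $\lambda=\lambda_{n-1}$ and $\eta=90\tau/n^2$. If $\G$ is a fibre of $\A$ or $\B$ over a set $I$ of size $1$ or $2$, call $S_{n-|I|}^{-1}(|\G|/\lambda)$ its \emph{radius}. This is defined by Sperner's theorem. The induction hypothesis yields the following.
\begin{itemize}
\item[$(*)$] If a fibre of $\A$ and a fibre of $\B$ over $I$ have patterns differing in $j$ elements, then their radii sum to at most $d-j$.
\end{itemize}
This holds even if one of the fibres is empty, since the sum is then at most $n/2-1\le d-2$.

\smallskip\noindent\emph{Step 1: no fibre is too large.}
Suppose that a fibre of $\B$ over $\{z\}$ has radius at least $R'$. By $(*)$ the two fibres of $\A$ over $\{z\}$ have radii at most $R$ and $R-1$. Then~\eqref{eq:pascal} gives $|\A|\le\lambda S_n(R)$, which is false. The same applies with $\A$ and $\B$ exchanged. Using~\eqref{eq:pascal} again, we conclude that every fibre of $\A$ over one element has radius in $(R-1,R)$, and every such fibre of $\B$ has radius in $(R'-1,R')$.

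Next suppose that a fibre of $\B$ over $\{z,z'\}$ has radius at least $R'$. The two fibres of $\A$ whose patterns disagree with its pattern at $z$ have radii at most $R-1$ and $R-2$. By~\eqref{eq:pascal}, they make up a fibre over $\{z\}$ of radius at most $R-1$, which we have just excluded. So all fibres of $\B$ over two elements have radius less than $R'$. Likewise, all such fibres of $\A$ have radius less than $R$.

\smallskip\noindent\emph{Step 2: splitting on one element shows that $tt'\le n$.}
Fix $z$, and write $S=S_{n-1}$ and $\Delta=\Delta_{n-1}$. Let the larger fibres of $\A$ and $\B$ over $\{z\}$ have radii $R-x$ and $R'-y$, where $0<x,y<1$. The smaller fibre of $\A$ is no larger than the one opposite to the larger fibre of $\B$, so by $(*)$ its radius is at most $R-1+y$. Similarly, the smaller fibre of $\B$ has radius at most $R'-1+x$, and trivially also at most $R'-y$. Put $u=\min\{x,1-y\}$. Adding up the sizes of the fibres and using~\eqref{eq:pascal}, we get
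\[
S(R)-S(R-u)<S(R-1+y)-S(R-1)
\]
and
\[
S(R')-S(R'-y)<S(R'-1+u)-S(R'-1).
\]
Set $u_1=\min\{u,\alpha\}-(y-\beta)_+$ and $u_2=\min\{y,\beta\}-(u-\alpha)_+$. Since $\alpha+\beta=1$, the two inequalities read
\[
\Delta(a)u_1<\Delta(a-1)u_2\qquad\text{and}\qquad\Delta(b)u_2<\Delta(b-1)u_1.
\]
As $u+y\le\alpha+\beta$, at least one of $(y-\beta)_+$ and $(u-\alpha)_+$ is zero, so at least one of $u_1,u_2$ is positive. The four slopes are non-negative, so the inequalities force both to be positive. Multiplying them gives
\begin{equation}\label{eq:slopes}
\Delta_{n-1}(a)\Delta_{n-1}(b)<\Delta_{n-1}(a-1)\Delta_{n-1}(b-1).
\end{equation}
By Lemma~\ref{lem:sign} this means that $tt'\le n$.

\smallskip\noindent\emph{Step 3: splitting on a random pair.}
Write $M_j=\Delta_{n-2}(j)$. For distinct $z,z'$ put
\[
e=\frac{|\A(z,z')|/\lambda-\binom{n-2}{a-2}}{M_{a-1}},\qquad e'=\frac{|\B(z',z)|/\lambda-\binom{n-2}{b-2}}{M_{b-1}}.
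\]
Lemma~\ref{lem:lym} remains true when both family sizes in it are divided by $\lambda\ge1$, because the constant $\psi(a-1)$ in its proof is non-positive. We have $|\A|/\lambda>S_n(R)+\eta\binom n{a-1}$ and $\binom n{a-1}/\Delta_n(a)=a/t$. Hence for a random pair $\E e>\alpha+\eta a/t$, and similarly $\E e'>\beta$. Fix a pair with
\begin{equation}\label{eq:pair}
e+e'>1+\eta a/t.
\end{equation}
Let $r$ and $r'$ be the radii of $\A(z,z')$ and $\B(z',z)$. By $(*)$ we have $r+r'\le a+b-3$, and by Step 1 we have $r<a$ and $r'<b$. We contradict~\eqref{eq:pair} in each of three cases.

\smallskip\noindent\emph{Case 1: $r\le a-1$ and $r'\le b-1$.}
Here $e,e'\le1$, so both are positive by~\eqref{eq:pair}. Then $e=r-(a-2)$ and $e'=r'-(b-2)$, which gives $e+e'\le1$.

\smallskip\noindent\emph{Case 2: $r=a-1+\delta$ with $0<\delta<1$.}
Here $a\le(n-2)/2$ and $r'\le b-2-\delta$, so
\[
e+e'\le1+\delta\Big(\frac{M_a}{M_{a-1}}-\frac{M_{b-2}}{M_{b-1}}\Big).
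\]
The bracket is negative by Lemma~\ref{lem:sign}, since $(t-1)(t'+1)<tt'\le n$.

\smallskip\noindent\emph{Case 3: $r'=b-1+\delta$ with $0<\delta<1$.}
Here $b\le(n-2)/2$ and $r\le a-2-\delta$, so
\[
e+e'\le1+\delta\gamma,\qquad\text{where}\quad\gamma=\frac{M_b}{M_{b-1}}-\frac{M_{a-2}}{M_{a-1}}.
\]
By~\eqref{eq:pair} we have $\gamma>0$, so $(t+1)(t'-1)>n$ by Lemma~\ref{lem:sign}. Since $t'\le2\tau$ and $n/\tau$ is large, this gives $t\ge n/(3\tau)\ge2$. The right-hand side of~\eqref{eq:ratio} increases with $k$, so by~\eqref{eq:slopes}
\[
\frac{M_b}{M_{b-1}}\le\frac{\Delta_{n-1}(b)}{\Delta_{n-1}(b-1)}<\frac{\Delta_{n-1}(a-1)}{\Delta_{n-1}(a)}=\frac a{n+1-a}\cdot\frac{t+1}{t-1}.
\]
Using~\eqref{eq:ratio} once more, and then $t^2\le tt'\le n$, we obtain
\[
\gamma<\frac1{n+1-a}\Big(a\cdot\frac{t+1}{t-1}-(a-1)\frac{t+2}t\Big)\le\frac2{t(t-1)}+\frac6n\le\frac{10}{t^2}.
\]
On the other hand, $a\ge n/3$ and $t\ge n/(3\tau)$ give $\eta at\ge10$. Thus $e+e'<1+\eta a/t$, the final contradiction.
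\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $c$ we may assume that $n$ is large. If $n-2s\ge50\sqrt{n\log n}$, use Proposition~\ref{prop:far}. Otherwise apply Proposition~\ref{prop:near} with $N=n$, $\A=\B=\F$ and $d=2s+\varphi$. It gives $S_n^{-1}(|\F|/\lambda_n)\le s+\varphi/2$. Since $\binom n{k+1}\le\frac{n-s}s\binom nk$ for $k\ge s$, and $(n-s)/s\le 1+\tau/s$, we get
\[
|\F|\le\lambda_n\Big(\frac{n-s}s\Big)^{\varphi/2}\binom ns\le\exp\Big(\frac{90\tau}{n_0}+\frac{\tau\varphi}{2s}\Big)\binom ns.
\]
As $s\ge n/3$, the exponent is $O(n^{-1/6}\log n)$.
\end{proof}

\section{Concluding remarks}

Two gaps separate our results from Conjecture~\ref{conj:frankl}. The first is the error term for even $d$. In Proposition~\ref{prop:near} we lose only in the base cases and in Case 3, and the latter matters only in the narrow range $tt'\le n<(t+1)(t'-1)$. We believe that neither loss is necessary.

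\begin{conjecture}
All non-empty antichains $\A,\B\subset2^{[n]}$ satisfy
\[
\diam(\A,\B)\ge S_n^{-1}(|\A|)+S_n^{-1}(|\B|).
\]
\end{conjecture}

Taking $\A=\B$ would give Conjecture~\ref{conj:frankl} for every even $d$.

The second gap concerns odd $d$ with $n-d$ of order $n$, where Corollary~\ref{cor:odd} loses a constant factor of at most $2+o(1)$. For odd diameters the supports in Step 1 of Proposition~\ref{prop:algebra} can meet, and a further idea seems to be needed.

\begin{thebibliography}{99}

\bibitem{frankl} P.~Frankl, \emph{Antichains of fixed diameter}, Moscow J. Combin. Number Theory \textbf{7} (2017).

\bibitem{gxz} G.~Ge, Z.~Xu and X.~Zhao, \emph{Largest Sperner families with restricted differences}, arXiv:2607.22298.

\bibitem{godsil} C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado theorems: algebraic approaches}, Cambridge University Press, 2016.

\bibitem{gonchar} A.~A.~Gonchar and G.~L\'opez Lagomasino, \emph{On Markov's theorem for multipoint Pad\'e approximants}, Math. USSR Sb. \textbf{34} (1978), 449--459.

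\bibitem{gottlieb} D.~H.~Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1233--1237.

\bibitem{harper} L.~H.~Harper, \emph{Optimal numberings and isoperimetric problems on graphs}, J. Combin. Theory \textbf{1} (1966), 385--393.

\bibitem{katona} G.~O.~H.~Katona, \emph{A simple proof of a theorem of Milner}, J. Combin. Theory Ser. A \textbf{83} (1998), 138--140.

\bibitem{kleitman} D.~J.~Kleitman, \emph{On a combinatorial conjecture of Erd\H{o}s}, J. Combin. Theory \textbf{1} (1966), 209--214.

\bibitem{lubell} D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory \textbf{1} (1966), 299.

\bibitem{iml} K.~Markstr\"om (ed.), \emph{Problem collection from the IML programme: Graphs, Hypergraphs, and Computing}, arXiv:1511.00270.

\bibitem{marton} K.~Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

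\bibitem{milner} E.~C.~Milner, \emph{A combinatorial theorem on systems of sets}, J. London Math. Soc. \textbf{43} (1968), 204--206.

\bibitem{nagy} D.~T.~Nagy and B.~Patk\'os, \emph{On $L$-close Sperner systems}, arXiv:1908.01744.

\bibitem{stanley} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{wagner} A.~Z.~Wagner, \emph{Refuting conjectures in extremal combinatorics via linear programming}, arXiv:1903.05495.

\bibitem{xuyip} Z.~Xu and C.~H.~Yip, \emph{Sperner systems with restricted differences}, arXiv:2210.02409.

\end{thebibliography}

\end{document}
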